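# Global convergence of the nonlinear primal-dual method without metric regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove global convergence of the primal-dual extragradient (Chambolle–Pock) method with a nonlinear operator in Hilbert spaces. For a Lipschitz continuous fitting term and the usual accelerated step sizes, every accumulation point of the primal iterates is critical. The starting point is arbitrary, and no regularity or growth condition at a saddle point is required. The whole primal sequence converges under a Kurdyka–Łojasiewicz inequality, with rate $O(1/k)$ at local minimizers satisfying a primal error bound. Constant step sizes reach accuracy $\varepsilon$ in $O(\varepsilon^{-3})$ iterations, but we give a problem on which no constant step sizes converge. We also treat constraints, and apply the results to unregularized $L^1$ and $L^\infty$ fitting for an elliptic equation, where metric regularity is known to fail.

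## 1 Introduction

Let $X$ and $Y$ be Hilbert spaces. We study the problem

$$\min_{u\in X} J(u):=G(u)+F(K(u)),\tag{1.1}$$

where $G$ and $F$ are proper, convex and lower semicontinuous, and $K$ is a smooth nonlinear operator from $X$ to $Y$. The associated Lagrangian is $L(u,v):=G(u)+\langle K(u),v\rangle-F^*(v)$. We call $\bar u$ *critical* with *multiplier* $\bar v$ if

$$-\nabla K(\bar u)^*\bar v\in\partial G(\bar u),\qquad \bar v\in\partial F(K(\bar u)).\tag{1.2}$$

Two model problems arise when a coefficient $u$ in an elliptic equation is identified from a noisy measurement $y^\delta$ of the solution $S(u)$. They are $L^1$ fitting and $L^\infty$ fitting:

$$\min_u\ \tfrac\alpha2\|u\|_{L^2}^2+\|S(u)-y^\delta\|_{L^1},\tag{1.3}$$

$$\min_u\ \tfrac\alpha2\|u\|_{L^2}^2\quad\text{s.t.}\quad\|S(u)-y^\delta\|_{L^\infty}\le\delta.\tag{1.4}$$

Valkonen [16] extended the method of Chambolle and Pock [7] to (1.1) by

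$$\begin{aligned}
u^{k+1}&=\operatorname{prox}_{\tau_kG}\big(u^k-\tau_k\nabla K(u^k)^*v^k\big),\\
\tilde u^{k+1}&=u^{k+1}+\omega_k(u^{k+1}-u^k),\\
v^{k+1}&=\operatorname{prox}_{\sigma_{k+1}F^*}\big(v^k+\sigma_{k+1}K^{k+1}\big).
\end{aligned}\tag{1.5}$$

The *exact* variant uses $K^{k+1}=K(\tilde u^{k+1})$. The *linearized* variant uses $K^{k+1}=K(u^k)+\nabla K(u^k)(\tilde u^{k+1}-u^k)$.

The convergence result of [16] is local and assumes metric regularity of the linearization of (1.2). Clason and Valkonen [9] computed the relevant coderivatives in $L^2$. They found that this assumption fails for (1.3) and (1.4) unless the fitting term is smoothed or discretized, and they subsequently proved local convergence for the smoothed problems [10]. Clason, Mazurenko and Valkonen [8] replaced metric regularity by growth conditions on the Lagrangian relative to a given saddle point. Their convergence results apply in the region where these conditions hold, and they are global if that region is the whole space. To our knowledge, no convergence theorem for (1.5) was known without such a hypothesis.

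We show that the iteration needs no such hypothesis and no modification. For Lipschitz continuous $F$, we prove the following.

* If $\tau_k\sigma_k$ is constant and $\tau_k$ decreases as in the accelerated method of [7], the iterates are asymptotically critical from every starting point (Theorem 3.3).
* Constant step sizes yield a nearly critical point within $O(\varepsilon^{-3})$ iterations (Corollary 3.4).
* A Kurdyka–Łojasiewicz inequality at one accumulation point gives convergence of the whole primal sequence. A primal error bound at a local minimizer gives the rate $O(1/k)$ known from strongly convex problems (Theorem 3.5).
* Constant step sizes do not suffice for convergence (Proposition 3.6).

For comparison, the order $\varepsilon^{-3}$ is attained up to a logarithm by a prox-linear method with inner iterations [12], and for linear $K$ by variable smoothing [3]. For descent-ascent and extragradient methods on the larger class of nonconvex-concave problems, the bounds in [6, 13, 14] are of order $\varepsilon^{-6}$. The methods in [18, 19, 20] obtain better guarantees by adding a proximal term centered at a moving average of the iterates.

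Our Lyapunov function also contains a moving average, but only in the proof. We test each step twice: with a proximal point, as Davis and Drusvyatskiy [11] do for subgradient methods, and with the moving average. Averaged test points appear in the last-iterate analysis of convex subgradient methods [17]. The new observation is that averaging turns the residual of the dual step into a telescoping term. This reduces the error per iteration from $\tau_k^2$ to $\tau_k^3$.

Section 2 contains the estimate for a single iteration. Section 3 treats Lipschitz continuous $F$, and Section 4 treats constraints satisfying a constraint qualification. Section 5 is devoted to (1.3) and (1.4). The latter problem need not have a multiplier in $L^2$, and our conclusions for it are weaker.

## 2 Estimates for a single iteration

### 2.1 Assumptions and step sizes

We assume throughout that $u^0\in\operatorname{dom}G$, $v^0\in\operatorname{dom}F^*$, and the following.

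**(A1)** The operator $K$ is Fréchet differentiable near a convex set $U\supset\operatorname{dom}G$. On $U$ we have $\|\nabla K\|\le M$, and $\nabla K$ is Lipschitz continuous with constant $\beta$. For the exact variant, $U$ contains the points $\tilde u^k$.

**(A2)** For some $\kappa>0$ with $\vartheta:=1-\kappa M^2>0$ and some $\gamma\ge0$,

$$\tau_k\sigma_k=\kappa,\qquad\omega_k=\tau_{k+1}/\tau_k,\qquad\tau_{k+1}^2\le\tau_k^2\le(1+2\gamma\tau_k)\tau_{k+1}^2.$$

Since $\tau_{k+1}^{-1}\le\tau_k^{-1}+\gamma$, we have $\sum_k\tau_k=\infty$. Assumption (A2) allows $\tau_k=\tau_0(k+1)^{-a}$ for $0\le a\le1$. It also allows the *accelerated rule* of [7],

$$\omega_k=(1+2\gamma\tau_k)^{-1/2}\qquad(\gamma>0),\tag{2.1}$$

for which $\gamma k\tau_k\to1$. We do not assume that $G$ is strongly convex, so $\gamma$ is a free parameter.

### 2.2 The basic inequality

For $k\ge1$, set

$$d^k:=u^k-u^{k-1},\qquad s^k:=v^{k-1}+\sigma_{k-1}\big(K(u^k)-K(u^{k-1})\big),\qquad b_k:=\frac{\tau_k^2}{2\kappa}\|s^k\|^2,$$

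$$y^k:=K^k-\sigma_k^{-1}(v^k-v^{k-1}),\qquad I_k:=G(u^{k+1})+F(y^k).$$

The dual step says that $v^k\in\partial F(y^k)$. Since $\kappa M^2<1$,

$$\sqrt{2b_k}\le\kappa^{-1/2}\tau_k\|v^{k-1}\|+\|d^k\|.\tag{2.2}$$

Define $e^k:=K^k-K(u^k)-\omega_{k-1}(K(u^k)-K(u^{k-1}))$. Taylor expansion, at $u^k$ for the exact variant and at $u^{k-1}$ for the linearized one, gives $\|e^k\|\le\beta\|d^k\|^2$. As $\omega_{k-1}=\sigma_{k-1}/\sigma_k$, we obtain

$$y^k=K(u^k)+e^k+\frac{s^k-v^k}{\sigma_k}=K(u^{k+1})+e^k+\frac{s^k-s^{k+1}}{\sigma_k}.\tag{2.3}$$

**Lemma 2.1.** *For $k\ge1$ and $x\in\operatorname{dom}G$,*

$$\begin{aligned}\tau_k\big(I_k-L(x,v^k)\big)\le{}&\tfrac12\|u^k-x\|^2-\tfrac12\|u^{k+1}-x\|^2+b_k-b_{k+1}\\&-\tfrac\vartheta2\|d^{k+1}\|^2-\tfrac{\tau_k^2}{2\kappa}\|v^k-s^k\|^2\\&+\beta\tau_k\|v^k\|\big(\tfrac12\|u^k-x\|^2+\|d^k\|^2+\tfrac12\|d^{k+1}\|^2\big).\end{aligned}$$

*Proof.* Since $v^k\in\partial F(y^k)$,

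$$I_k-L(x,v^k)=G(u^{k+1})-G(x)+\langle v^k,y^k-K(x)\rangle.$$

The primal step gives

$$\begin{aligned}&\tau_k\big(G(u^{k+1})-G(x)+\langle v^k,\nabla K(u^k)(u^{k+1}-x)\rangle\big)\\&\qquad\le\tfrac12\big(\|u^k-x\|^2-\|u^{k+1}-x\|^2-\|d^{k+1}\|^2\big).\end{aligned}\tag{2.4}$$

By (2.3) and Taylor expansion at $u^k$, the vector $y^k-K(x)-\nabla K(u^k)(u^{k+1}-x)$ equals $\sigma_k^{-1}(s^k-s^{k+1})$ plus a remainder of norm at most

$$\beta\big(\tfrac12\|u^k-x\|^2+\|d^k\|^2+\tfrac12\|d^{k+1}\|^2\big).$$

Finally,

$$2\langle v^k,s^k-s^{k+1}\rangle=\|s^k\|^2-\|s^{k+1}\|^2-\|v^k-s^k\|^2+\|s^{k+1}-v^k\|^2.$$

Multiply this by $\tau_k/(2\sigma_k)=\tau_k^2/(2\kappa)$, and use $\tau_{k+1}\le\tau_k$ and $\|s^{k+1}-v^k\|\le\sigma_kM\|d^{k+1}\|$. ∎

**Remark 2.2.** Let $Y=L^2(\Omega)$, and let $\nabla K$ also be $\beta$-Lipschitz with values in $\mathcal L(X,L^\infty(\Omega))$. The remainder can then be estimated in $L^\infty$, so the factor $\|v^k\|$ may be replaced by $\|v^k\|_{L^1}$.

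## 3 Convergence for Lipschitz continuous fitting terms

In this section, $F$ is Lipschitz continuous on $Y$ with constant $D>0$, and $\inf J>-\infty$. In particular, $\|v^k\|\le D$. Put $\rho:=\beta D$, and fix $\mu>0$ with

$$16\mu\rho\le1,\qquad2\gamma\mu\le1.$$

Since $J=\sup_vL(\cdot,v)$, the functional $J+\frac\rho2\|\cdot\|^2$ is convex. We use the following standard consequences; cf. [11, 12]. The subdifferential of $J$ is

$$\partial J(u)=\partial G(u)+\nabla K(u)^*\partial F(K(u)).$$

The Moreau envelope

$$J_\mu(u):=\min_x\ J(x)+\tfrac1{2\mu}\|u-x\|^2$$

has a Lipschitz continuous gradient. The minimum is attained at a unique point $\hat u$, and

$$\nabla J_\mu(u)=\mu^{-1}(u-\hat u)\in\partial J(\hat u).$$

Thus $\nabla J_\mu$ vanishes exactly at the critical points. The parameter $\mu$ does not enter the algorithm.

### 3.1 A Lyapunov function

Set $\theta_k:=\tau_k/\mu$ and $\varepsilon_k:=\kappa^{-1/2}D\tau_k$. Suppose that $\theta_{k_0}\le\vartheta/40$ for some $k_0\ge1$. For $k\ge k_0$, define the moving average

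$$w^{k_0}:=u^{k_0},\qquad w^{k+1}:=(1-\theta_k)w^k+\theta_ku^{k+1}.$$

With $c_k:=\theta_k/\sigma_k=\tau_k^2/(\kappa\mu)$, define its shifted objective value by

$$z^k:=K(w^k)-c_ks^k,\qquad H_k:=G(w^k)+F(z^k).$$

Let $n_k:=Dc_k\|s^k\|$. By (2.2),

$$|H_k-J(w^k)|\le n_k,\qquad\mu n_k=\varepsilon_k\sqrt{2b_k}\le2\varepsilon_k^2+\|d^k\|^2,\qquad b_k\le\varepsilon_k^2+\|d^k\|^2.\tag{3.1}$$

**Lemma 3.1.** *Let $N_k:=\varepsilon_k^2+\|d^k\|^2+\|d^{k+1}\|^2$. For $k\ge k_0$ and $x\in\operatorname{dom}G$,*

$$\begin{aligned}&\mu H_{k+1}+\tfrac12\|u^{k+1}-x\|^2+b_{k+1}+\tfrac\vartheta2\|d^{k+1}\|^2\le\mu H_k+\tfrac12\|u^k-x\|^2+b_k\\&\qquad+\theta_k\Big(\mu\big(J(x)-J(w^k)\big)+\tfrac1{32}\|u^k-x\|^2+\tfrac1{32}\|u^{k+1}-w^k\|^2+6N_k\Big).\end{aligned}$$

*Proof.* By (2.3),

$$\begin{aligned}z^{k+1}-(1-\theta_k)z^k-\theta_ky^k={}&\big[K(w^{k+1})-(1-\theta_k)K(w^k)-\theta_kK(u^{k+1})\big]\\&-\theta_ke^k-\theta_kc_ks^k+(c_k-c_{k+1})s^{k+1}.\end{aligned}$$

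The bracket has norm at most $\frac\beta2\theta_k\|u^{k+1}-w^k\|^2$. By (A2), we have $0\le c_k-c_{k+1}\le2\gamma\tau_kc_{k+1}\le\theta_kc_{k+1}$. Convexity of $G$ and $F$, Lipschitz continuity of $F$, and (3.1) therefore give

$$H_{k+1}-H_k\le\theta_k\Big(I_k-J(w^k)+2n_k+n_{k+1}+\rho\|d^k\|^2+\tfrac\rho2\|u^{k+1}-w^k\|^2\Big).$$

Multiply by $\mu$ and bound $\tau_k(I_k-J(x))$ by Lemma 2.1, using $L(x,v^k)\le J(x)$. The claim follows from (3.1) and $\mu\rho\le1/16$. ∎

Write $p_k:=\|u^k-w^k\|$ and $g_k:=\|u^k-\hat u^k\|=\mu\|\nabla J_\mu(u^k)\|$. Define

$$\begin{aligned}\Delta_k&:=J(w^k)+\tfrac1{2\mu}p_k^2-J_\mu(u^k)\ge0,\\R_k&:=\mu\Delta_k+p_k^2+g_k^2+\|d^k\|^2,\\V_k&:=\mu J_\mu(u^k)+2\mu H_k+\tfrac12p_k^2+2b_k+\tfrac\vartheta2\|d^k\|^2.\end{aligned}$$

**Proposition 3.2.** *For $k\ge k_0$,*

$$V_{k+1}\le V_k-\tfrac15\theta_kR_k-\tfrac\vartheta{20}\|d^{k+1}\|^2+18\theta_k\varepsilon_k^2,\tag{3.2}$$

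$$V_k\ge\mu J(\hat u^k)+2\mu J(w^k)+\tfrac12(p_k^2+g_k^2)-\varepsilon_k^2,\tag{3.3}$$

$$|V_k-3\mu J(\hat u^k)|\le6(R_k+\varepsilon_k^2).\tag{3.4}$$

*Proof.* Add the inequalities of Lemma 3.1 for $x=w^k$ and $x=\hat u^k$. With $q:=\|u^{k+1}-w^k\|$, we have

$$\begin{aligned}\tfrac12q^2&=\tfrac12p_{k+1}^2+\theta_k(1-\theta_k/2)q^2,\\\mu J_\mu(u^{k+1})-\mu J_\mu(u^k)&\le\tfrac12\|u^{k+1}-\hat u^k\|^2-\tfrac12g_k^2,\\\mu\big(J(\hat u^k)-J(w^k)\big)&=-\mu\Delta_k+\tfrac12p_k^2-\tfrac12g_k^2.\end{aligned}\tag{3.5}$$

Since $1-\theta_k/2\ge15/16$, it follows that

$$\begin{aligned}V_{k+1}-V_k\le{}&-\tfrac\vartheta2\big(\|d^k\|^2+\|d^{k+1}\|^2\big)\\&+\theta_k\Big(-\mu\Delta_k+\tfrac{17}{32}p_k^2-\tfrac{15}{32}g_k^2-\tfrac78q^2+12N_k\Big).\end{aligned}$$

Young's inequality gives $q^2\ge\frac67p_k^2-6\|d^{k+1}\|^2$. The last parenthesis is thus at most $-\mu\Delta_k-\frac15(p_k^2+g_k^2)+18N_k$. Now $\theta_k\le\vartheta/40$ yields (3.2).

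Inequality (3.3) follows from (3.1) and $2b_k-2\varepsilon_k\sqrt{2b_k}\ge-\varepsilon_k^2$. By (3.5),

$$V_k-3\mu J(\hat u^k)=2\mu\Delta_k+\tfrac32g_k^2-\tfrac12p_k^2+2\mu\big(H_k-J(w^k)\big)+2b_k+\tfrac\vartheta2\|d^k\|^2.$$

Together with (3.1), this gives (3.4). ∎

### 3.2 Global convergence and complexity

The following is our main result. It covers the accelerated rule (2.1) for all $\tau_0>0$ and $\gamma>0$.

**Theorem 3.3.** *Suppose that $\sum_k\tau_k^3<\infty$. For every starting point, the following hold.*

1. *$\nabla J_\mu(u^k)\to0$, the values $J_\mu(u^k)$ converge, and $\sum_k\|u^{k+1}-u^k\|^2<\infty$.*
2. *Every strong accumulation point $\bar u$ of $(u^k)$ is critical, and $J(\bar u)=\lim_kJ_\mu(u^k)$.*
3. *If $u^k\to\bar u$, then every weak accumulation point of the averages $\sum_{k=1}^N\tau_kv^k/\sum_{k=1}^N\tau_k$ is a multiplier for $\bar u$.*

*Proof.* Since $\tau_k\to0$, a suitable $k_0$ exists. The errors $\theta_k\varepsilon_k^2$ in (3.2) are summable, and $V_k$ is bounded below by (3.3). Hence $V_k$ converges, and

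$$\sum_k\tau_kR_k<\infty,\qquad\sum_k\|d^k\|^2<\infty.$$

In particular, $b_k\to0$, and $y^k-K(u^{k+1})\to0$ by (2.3). Therefore $I_k$ is bounded below. By (3.3), the values $J(\hat u^k)$ are bounded above.

Fix $t>0$. For large $n$, the indices $m\le n$ with $\sum_{k=m}^{n-1}\tau_k\le t$ have total step size at least $t/2$, and the smallest of them tends to infinity with $n$. The minimum of $R_m$ over these indices thus tends to zero. A diagonal argument gives indices $m=m(n)\le n$ with

$$m\to\infty,\qquad R_m\to0,\qquad t_n:=\sum_{k=m}^{n-1}\tau_k\to0.$$

For $a_k:=\frac12\|u^k-\hat u^m\|^2+b_k$, Lemma 2.1 gives $a_{k+1}\le(1+\rho\tau_k)a_k+C\tau_k$, with $C$ independent of $k$ and $m$. Consequently,

$$\max_{m\le k\le n}a_k\le\exp(\rho t_n)(a_m+Ct_n)\to0.$$

Thus $u^n-u^m\to0$. As $\nabla J_\mu$ is Lipschitz continuous and $\nabla J_\mu(u^m)\to0$, we obtain $\nabla J_\mu(u^n)\to0$ and $J_\mu(u^n)-J_\mu(u^m)\to0$.

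The point $w^n$ is a convex combination of $w^m,u^{m+1},\dots,u^n$. Using this, and (3.4) at the index $m$, we conclude that

$$u^n-w^n\to0,\qquad3\mu J_\mu(u^n)\to\lim_kV_k.\tag{3.6}$$

This proves (1). Claim (2) follows from the continuity of $J_\mu$ and $\nabla J_\mu$.

For (3), let $\bar v$ be a weak accumulation point of the averages. Sum Lemma 2.1 over $k$ and divide by $\sum_k\tau_k$. We have $\liminf_kI_k\ge J(\bar u)$, and $L(x,\cdot)$ is concave and weakly upper semicontinuous. Hence

$$J(\bar u)\le L(x,\bar v)+\tfrac\rho2\|x-\bar u\|^2\qquad(x\in\operatorname{dom}G).$$

For $x=\bar u$, this forces equality in the Fenchel–Young inequality, so $\bar v\in\partial F(K(\bar u))$. Then $\bar u$ minimizes the right-hand side, which gives the other inclusion in (1.2). ∎

**Corollary 3.4.** *If $\tau_0\le\vartheta\mu/40$, then for all $N$,*

$$\sum_{k=1}^N\tau_k\|\nabla J_\mu(u^k)\|^2\le15\big(J(u^0)-\inf J\big)+\frac{D^2}\kappa\Big(35\tau_0+\frac{90}{\mu^2}\sum_{k=1}^N\tau_k^3\Big).$$

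*In particular, the constant step size $\tau=\min\{\vartheta\mu/40,\ \varepsilon\mu\sqrt\kappa/(14D)\}$ yields an iterate with $\|\nabla J_\mu(u^k)\|\le\varepsilon$ within $O(\varepsilon^{-3})$ iterations.*

*Proof.* Take $k_0=1$. Inequality (2.4), which also holds for $k=0$, gives with $x=u^0$

$$J(u^1)+\tfrac1{2\tau_0}\|d^1\|^2\le J(u^0)+2\tau_0M^2D^2.$$

By (3.1), we have $V_1\le3\mu J(u^1)+6\varepsilon_1^2+\frac92\|d^1\|^2$. Together with (3.3), this gives

$$\mu^{-1}(V_1-V_{N+1})\le3\big(J(u^0)-\inf J\big)+7\tau_0D^2/\kappa.$$

Now sum (3.2) and use $R_k\ge g_k^2$. For the last claim, divide by $N\tau$. ∎

### 3.3 Convergence of the iterates and rates

The functional $J$ has the *Kurdyka–Łojasiewicz property* at $\bar u$ if there are $\eta>0$ and a concave function $\varphi\in C[0,\eta)\cap C^1(0,\eta)$ with $\varphi(0)=0$ and $\varphi'>0$ such that

$$\varphi'\big(J(u)-J(\bar u)\big)\operatorname{dist}(0,\partial J(u))\ge1$$

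whenever $\|u-\bar u\|<\eta$ and $0<J(u)-J(\bar u)<\eta$. In finite dimensions, lower semicontinuous semialgebraic functions have this property [4]. We adapt the finite-length argument of [1] to the moving average.

**Theorem 3.5.** *Use the accelerated rule (2.1), and let $\bar u$ be a strong accumulation point of $(u^k)$.*

1. *If $J$ has the Kurdyka–Łojasiewicz property at $\bar u$, then $u^k\to\bar u$.*
2. *Suppose that $\bar u$ is a local minimizer and that, for some $c_*>0$ and all $u$ near $\bar u$,*
$$J(u)-J(\bar u)\le c_*\operatorname{dist}(0,\partial J(u))^2.\tag{3.7}$$
*Then $\|u^k-\bar u\|=O(k^{-r})$ for every $r\in(0,1]$ with $30c_*\gamma r<1$. In particular, the rate is $O(1/k)$ if $\gamma<1/(30c_*)$.*

*Proof.* (1) Set

$$\Psi_k:=V_k-3\mu J(\bar u),\qquad\Phi_k:=\Psi_k+\tfrac{19}{\gamma\mu}\varepsilon_k^2,\qquad\chi_k:=(R_k+\varepsilon_k^2)^{1/2}.$$

By (2.1), we have $\varepsilon_k^2-\varepsilon_{k+1}^2\ge\gamma\mu\theta_k\varepsilon_k^2$. Hence (3.2) and (3.4) give

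$$\Phi_{k+1}\le\Phi_k-\tfrac15\theta_k\chi_k^2,\qquad\Phi_k\le3\mu\big(J(\hat u^k)-J(\bar u)\big)+C\chi_k^2.$$

By Theorem 3.3 and (3.6), the sequence $\Phi_k$ decreases strictly to zero. Moreover, $\hat u^k-w^k\to0$ and $J(\hat u^k)\to J(\bar u)$.

Let $k$ be large with $\|w^k-\bar u\|<\eta/2$. Either $\Phi_k\le2C\chi_k^2$, or $J(\hat u^k)-J(\bar u)\ge\Phi_k/(6\mu)$. In the second case, the Kurdyka–Łojasiewicz inequality at $\hat u^k$ gives $\varphi'(\Phi_k/(6\mu))\chi_k\ge\mu$. In both cases, the concave function

$$\psi(t):=6\varphi\big(t/(6\mu)\big)+2\sqrt{2Ct}$$

satisfies $\psi'(\Phi_k)\chi_k\ge1$. Therefore

$$\|w^k-w^{k-1}\|=\frac{\theta_{k-1}}{1-\theta_{k-1}}p_k\le2\theta_kp_k\le10\big(\psi(\Phi_k)-\psi(\Phi_{k+1})\big).\tag{3.8}$$

Choose a large $m$ such that $\|w^m-\bar u\|+10\psi(\Phi_m)<\eta/4$ and all later increments of $w^k$ are shorter than $\eta/4$. By induction, (3.8) holds and $\|w^k-\bar u\|<\eta/4$ for every $k>m$. Thus $(w^k)$ has finite length. Its limit is $\bar u$, and (3.6) gives $u^k\to\bar u$.

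(2) Part (1) applies with $\varphi(t)=2\sqrt{c_*t}$. Choose $\mu$ so small that $\lambda:=(15c_*+30\mu)^{-1}>2r\gamma$. For large $k$, (3.4) and (3.7) give $\Psi_k\le(3c_*/\mu+6)\chi_k^2$. Inserting this into (3.2) yields

$$\Psi_{k+1}\le(1-\lambda\tau_k)\Psi_k+C\tau_k^3.$$

Since $\tau_{k+1}^{2r}\ge(1-2r\gamma\tau_k)\tau_k^{2r}$, induction gives $\Psi_k\le B\tau_k^{2r}$ for a sufficiently large $B$.

Local minimality and (3.3) now imply $p_k=O(k^{-r})$. By the first inequality in (3.8), we have $\|w^k-w^{k-1}\|=O(k^{-1-r})$. Summation finishes the proof. ∎

### 3.4 Failure of constant step sizes

**Proposition 3.6.** *There is a problem satisfying the assumptions of this section, with the single critical point $0$, that has both of the following properties.*

1. *The accelerated rule with $\gamma<1/60$ gives $\|u^k\|=O(1/k)$ from every starting point.*
2. *There are starting points arbitrarily close to the saddle point from which $u^k\not\to0$ for every choice of constant step sizes $\tau,\sigma>0$ with $\omega_k=1$.*

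*Proof.* Let $X=\ell^2$, $Y=\ell^2\times\mathbb R$ and $a_j=2^{-j}$. Let $G$ be the indicator function of the compact set $\{u:|u_j|\le a_j^2/2\text{ for all }j\}$, and set

$$K(u)=\big((a_ju_j)_j,\ -\tfrac12\|u\|^2\big),\qquad F(y,t)=\sum_ja_j|y_j|+t.$$

On $\operatorname{dom}G$ we have $J(u)=\sum_j(a_j^2|u_j|-u_j^2/2)\ge0$. If $\xi\in\partial J(u)$ and $u_j\ne0$, then $|\xi_j|\ge a_j^2/2$. Hence $0$ is the only critical point, and (3.7) holds with $c_*=2$. Theorem 3.5 gives (1).

The last component of $v^k$ is always $1$. For constant step sizes, the other components evolve independently by

$$u_j^+=\operatorname{proj}_{[-a_j^2/2,\,a_j^2/2]}\big((1+\tau)u_j-\tau a_jv_j\big),\qquad v_j^+=\operatorname{proj}_{[-a_j,\,a_j]}\big(v_j+\sigma a_j(2u_j^+-u_j)\big).$$

Let $u^0$ have infinitely many nonzero entries. Choose $j$ with $u_j^0\neq0$ and $q:=\tau\sigma a_j^2<\min\{\tau,1\}$. Without the projections, the map is linear with characteristic polynomial

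$$\lambda^2-(2+\tau-2q)\lambda+1+\tau-q.$$

This polynomial is positive at $\pm1$, and its constant term exceeds $1$. Both roots therefore lie outside the closed unit disc.

Suppose that $u_j^k\to0$. The first projection is then eventually inactive, which forces $v_j^k\to0$. The iteration is thus eventually linear, so $(u_j^k,v_j^k)=0$ for large $k$. But a step that ends at $0$ has both projections inactive, and hence starts at $0$. This contradicts $u_j^0\ne0$. ∎

## 4 Convergence under constraints

We now allow $F$ to take the value $+\infty$. We assume that $\operatorname{dom}G$ is bounded, that $G$ and $F$ are $\ell$-Lipschitz on their domains, and that the feasible set $\mathcal F:=\operatorname{dom}J$ is nonempty. Constants $C$ depend only on the problem and on $\kappa$. Define

$$A_k(x):=\tfrac12\|u^k-x\|^2+b_k+\tfrac\vartheta4\|d^k\|^2,\qquad E_k:=\inf_{x\in\mathcal F}A_k(x),$$

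$$Q_k:=\tfrac\vartheta4\big(\|d^k\|^2+\|d^{k+1}\|^2\big)+\tfrac{\tau_k^2}{2\kappa}\|v^k-s^k\|^2.$$

Lemma 2.1 then gives

$$A_{k+1}(x)+Q_k\le A_k(x)+\tau_k\big(L(x,v^k)-I_k\big)+C\tau_k\|v^k\|\big(A_k(x)+Q_k\big).\tag{4.1}$$

**Lemma 4.1.** *We have $\sqrt{E_1}\le C\big(\operatorname{dist}(u^0,\mathcal F)+\tau_0(1+\|v^0\|)\big)$. If $E_k\le1$, then*

$$\tau_k^2\|v^k\|^2+Q_k\le C(E_k+\tau_k^2),\qquad\|K(u^{k+1})-y^k\|^2\le CQ_k.$$

*Proof.* Taking $x=u^k$ in (2.4) gives $\|d^{k+1}\|\le\tau_k(\ell+M\|v^k\|)$. With (2.2), this proves the first claim.

Let $a:=y^k+v^k/\sigma_k$. By (2.3), $\operatorname{dist}(a,\operatorname{dom}F)\le C\sqrt{E_k}$. For $y\in\operatorname{dom}F$, we have $\langle v^k,y-y^k\rangle\le\ell\|y-y^k\|$. Substituting $y-y^k=y-a+v^k/\sigma_k$ shows that either $\|v^k\|\le2\ell$ or $\|v^k\|\le3\sigma_k\|y-a\|$.

This bounds $\tau_k\|v^k\|$, hence $\|d^{k+1}\|$, and hence $Q_k$. The last estimate follows from the first equality in (2.3). ∎

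We use the following uniform constraint qualification. It concerns only the constraints, and does not restrict the set of critical points.

**(CQ)** There are $r_0,\Lambda>0$ such that, for all $u\in\operatorname{dom}G$ and $y\in\operatorname{dom}F$ with $\|K(u)-y\|\le r_0$,

$$\operatorname{dist}(u,\mathcal F)\le\Lambda\|K(u)-y\|,$$

$$\|v\|\le\Lambda\big(1+\|\xi+\nabla K(u)^*v\|\big)\qquad(\xi\in\partial G(u),\ v\in\partial F(y)).$$

In finite dimensions, (CQ) holds if every feasible $u$ satisfies Robinson's condition

$$v\in N_{\operatorname{dom}F}(K(u)),\quad-\nabla K(u)^*v\in N_{\operatorname{dom}G}(u)\quad\Longrightarrow\quad v=0.$$

Indeed, the first estimate follows from Robinson's stability theorem [5, Theorem 2.87] and compactness. If the second failed along a sequence with $r_0\to0$ and $\Lambda\to\infty$, dividing by $\|v\|$ and passing to the limit would contradict Robinson's condition. Equality and conic constraints are thus included.

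**Theorem 4.2.** *Assume (CQ). There is $\eta>0$ such that, if $\sum_k\tau_k^3<\infty$ and*

$$\operatorname{dist}(u^0,\mathcal F)+\tau_0(1+\|v^0\|)\le\eta,$$

*then $(v^k)$ is bounded, $\operatorname{dist}(u^k,\mathcal F)=O(\tau_k)$, and every strong accumulation point of $(u^k)$ is critical. If moreover the problem is finite-dimensional and semialgebraic and (2.1) is used, then $(u^k)$ converges.*

*Proof.* Let $r_k:=(E_k+\tau_k^2)^{1/2}$, and suppose that $r_k$ is small. For $x\in\mathcal F$,

$$L(x,v^k)-I_k\le\ell\big(\|x-u^{k+1}\|+\|K(x)-y^k\|\big).$$

Taking a minimizing sequence for $E_k$ in (4.1) and using Lemma 4.1, we find

$$E_{k+1}+Q_k\le E_k+C(\tau_kr_k+r_k^3).\tag{4.2}$$

Apply (CQ) at $(u^{k+1},y^k)$ with $v=v^k$ and $\xi=-d^{k+1}/\tau_k-\nabla K(u^k)^*v^k$. This gives

$$\operatorname{dist}(u^{k+1},\mathcal F)^2\le CQ_k,\qquad\|v^k\|\le\Lambda\big(1+\|d^{k+1}\|/\tau_k+\beta\|d^{k+1}\|\,\|v^k\|\big).$$

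For small $r_k$, the last term can be absorbed. Together with (2.2), we obtain $E_{k+1}\le C(Q_k+\tau_k^2)$. By (4.2) and Young's inequality, there are therefore $q<1$ and $\bar r>0$ such that

$$r_k\le\bar r\quad\Longrightarrow\quad E_{k+1}\le qE_k+C\tau_k^2.$$

If $\eta$ is small, induction shows that $r_k\le\bar r$ for all $k$. Since $\tau_{k+1}/\tau_k\to1$, the quotients $E_k/\tau_k^2$ are bounded. By Lemma 4.1, $\|v^k\|\le D$ for some $D>0$.

Let $F_D(y):=\sup_{\|v\|\le D}\langle v,y\rangle-F^*(v)$. This function is convex and $D$-Lipschitz, with $F_D\le F$ and $F_D(y^k)=F(y^k)$. Replacing $F$ by $F_D$ does not change the iterates. By Theorem 3.3, any accumulation point $\bar u$ satisfies (1.2) with $F_D$ in place of $F$.

Along a subsequence, $y^k\to K(\bar u)$. Lower semicontinuity gives $F(K(\bar u))=F_D(K(\bar u))$, so $\partial F_D(K(\bar u))\subset\partial F(K(\bar u))$. Hence $\bar u$ is critical. The last claim follows from Theorem 3.5, because $F_D$ is semialgebraic if $F$ is. ∎

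## 5 Application to parameter identification problems

We consider the potential problem of [9], with box constraints on the coefficient. Let $\Omega$ be a bounded Lipschitz domain of dimension at most three, and let $X=Y=L^2(\Omega)$. Fix $f\in L^2(\Omega)$, $\alpha>0$ and $0<u_a<u_b<\infty$, and put $P:=\{u\in X:u_a\le u\le u_b\}$.

For $u\in P$, let $T_u$ be the inverse of $-\Delta+u$ with homogeneous Neumann conditions. Set

$$S(u):=T_uf,\qquad K(u):=S(u)-y^\delta,\qquad G(u):=\tfrac\alpha2\|u\|^2+\iota_P(u).$$

For some $s>0$, the operators $T_u$ are bounded from $L^2(\Omega)$ to $C^{0,s}(\overline\Omega)$ [15]. The energy estimate and the identity $T_u-T_{u'}=T_u(u'-u)T_{u'}$ make this bound uniform on $P$. By a Neumann series, $S$ extends to a smooth map into $C^{0,s}(\overline\Omega)$ on an $L^2$-neighborhood of $P$, with

$$\nabla S(u)h=-T_u\big(hS(u)\big),\qquad\nabla^2S(u)(h,h)=-2T_u\big(h\,\nabla S(u)h\big).$$

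These derivatives are uniformly bounded on $P$. The same identity and the Arzelà–Ascoli theorem show that $S(u)$ and both expressions above map weakly convergent sequences $(u_n,h_n)$ in $P\times X$ to uniformly convergent ones.

We use the linearized variant of (1.5) with the accelerated rule (2.1). Then (A1) and Remark 2.2 apply with $U=P$.

### 5.1 $L^1$ fitting

Let $y^\delta\in L^2(\Omega)$ and $F=\|\cdot\|_{L^1}$. The *critical cone* at a critical point $\bar u$ consists of all $h$ tangent to $P$ at $\bar u$ with

$$\alpha\langle\bar u,h\rangle+\int_{\{K(\bar u)\ne0\}}\operatorname{sign}(K(\bar u))\,\nabla S(\bar u)h\,dx+\int_{\{K(\bar u)=0\}}|\nabla S(\bar u)h|\,dx=0.\tag{5.1}$$

The left-hand side is nonnegative for all tangent $h$, by (1.2).

**Theorem 5.1.** *For all $\alpha,\tau_0,\gamma>0$ and every starting point, the sequence $(u^k)$ is relatively compact in $L^2(\Omega)$, and all its accumulation points are critical. Suppose that one accumulation point $\bar u$ satisfies*

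$$\alpha\|h\|^2+\langle v,\nabla^2S(\bar u)(h,h)\rangle>0\tag{5.2}$$

*for all multipliers $v$ and all $h\ne0$ in the critical cone. Then $\bar u$ is a local minimizer satisfying (3.7), and $u^k\to\bar u$ with the rate of Theorem 3.5.*

*Proof.* By Theorem 3.3, $\xi^k:=\nabla J_\mu(u^k)\to0$. Since $\xi^k\in\partial J(\hat u^k)$, there are $\hat v^k$ with $|\hat v^k|\le1$ such that

$$\hat u^k=\operatorname{proj}_P\Big(\alpha^{-1}\big(\xi^k+S(\hat u^k)\,T_{\hat u^k}\hat v^k\big)\Big).$$

The functions $S(\hat u^k)T_{\hat u^k}\hat v^k$ are bounded in $C^{0,s}(\overline\Omega)$. This gives relative compactness, and criticality follows from Theorem 3.3.

Now consider points $u_n=\bar u+t_nh_n\in P$ with $t_n\searrow0$, $\|h_n\|=1$, $h_n\rightharpoonup h$, and $J(u_n)\le J(\bar u)+o(t_n)$. Passing to the limit in the difference quotient shows that $h$ satisfies (5.1). Since $\|h\|\le1$, condition (5.2) implies

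$$\alpha+\langle v,\nabla^2S(\bar u)(h,h)\rangle>0\tag{5.3}$$

for every multiplier $v$. This also holds if $h=0$. By (1.2) and Taylor expansion,

$$J(u_n)-J(\bar u)\ge L(u_n,v)-L(\bar u,v)\ge\tfrac12t_n^2\big(\alpha+\langle v,\nabla^2S(\bar u)(h,h)\rangle+o(1)\big).$$

This excludes $J(u_n)\le J(\bar u)$ for large $n$. Hence $\bar u$ is a local minimizer.

We next show that $\|u-\bar u\|\le C\operatorname{dist}(0,\partial J(u))$ near $\bar u$. Otherwise, there are $u_n=\bar u+t_nh_n\to\bar u$, with $\|h_n\|=1$ and $h_n\rightharpoonup h$, and subgradients $\xi_n\in\partial J(u_n)$ with $\|\xi_n\|=o(t_n)$. Weak convexity gives

$$J(u)-J(\bar u)\le\|\xi\|\,\|u-\bar u\|+\tfrac\rho2\|u-\bar u\|^2\qquad(\xi\in\partial J(u)),\tag{5.4}$$

so (5.3) applies. Choose $v_n\in\partial F(K(u_n))$ with $\xi_n-\nabla K(u_n)^*v_n\in\partial G(u_n)$. Along a subsequence, $v_n\rightharpoonup v$, and $v$ is a multiplier for $\bar u$. Strong monotonicity of $\partial G$ and Taylor expansion give

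$$\begin{aligned}\langle\xi_n,u_n-\bar u\rangle\ge{}&t_n^2\big(\alpha+\langle v,\nabla^2S(\bar u)(h,h)\rangle\big)+\langle v_n-v,K(u_n)-K(\bar u)\rangle\\&+\tfrac12t_n^2\langle v_n-v,\nabla^2S(\bar u)(h,h)\rangle+o(t_n^2).\end{aligned}$$

The second term is nonnegative. The third term and the left-hand side are $o(t_n^2)$. This contradicts (5.3). The estimate just proved and (5.4) yield (3.7). ∎

Condition (5.2) is imposed only on the critical cone. The Lagrangian may have negative curvature in other directions, and the multiplier need not be unique.

### 5.2 $L^\infty$ fitting

Let $y^\delta\in C(\overline\Omega)$, and let $F$ be the indicator function of $\{y:|y|\le\delta\}$, so that $F^*=\delta\|\cdot\|_{L^1}$. Multipliers are in general only measures, and (CQ) is not available in $L^2$.

Write $K_u(x):=K(u)+\nabla K(u)(x-u)$. We assume the *linearized Slater condition*: for every $u\in\mathcal F$, there is $x\in P$ with $\|K_u(x)\|_\infty<\delta$. The set of critical points is now defined by

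$$\mathcal C:=\big\{u\in\mathcal F:\ \langle u,x-u\rangle\ge0\text{ for all }x\in P\text{ with }\|K_u(x)\|_\infty\le\delta\big\}.$$

We first show that the dual iterates are bounded in $L^1$ on average.

**Lemma 5.2.** *Fix $\kappa$ and $\gamma$. Let $u^0\in\mathcal F$ and $v^0=0$, and let $\tau_0$ be sufficiently small. Then $E_k\to0$, and*

$$\sum_{k=m}^n\tau_k\|v^k\|_{L^1}\le C\Big(1+\sum_{k=m}^n\tau_k\Big)\qquad(1\le m\le n).\tag{5.5}$$

*Moreover, for every small $t>0$ and all sufficiently large $m$,*

$$\sum_{k=m}^n\tau_k\le2t\quad\Longrightarrow\quad\|u^{n+1}-u^m\|\le Ct.\tag{5.6}$$

*Proof.* By weak compactness of $P$ and the continuity properties of $S$, the Slater condition is uniform. That is, for some $\epsilon_0>0$, every $u\in P$ with $\|K(u)\|_\infty\le\delta+\epsilon_0$ admits $x\in P$ with $\|K_u(x)\|_\infty\le\delta-\epsilon_0$. For such a pair and $t\in[0,1]$,

$$\|K(u+t(x-u))\|_\infty\le(1-t)\|K(u)\|_\infty+t(\delta-\epsilon_0)+Ct^2.$$

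This has two consequences. First,

$$\operatorname{dist}(u,\mathcal F)\le C\big(\|K(u)\|_\infty-\delta\big)_+\tag{5.7}$$

whenever $u\in P$ and the right-hand side is small. Second, for small $t$, each feasible point lies within distance $Ct$ of some $x\in P$ with $\|K(x)\|_\infty\le\delta-t$.

*Step 1: a short interval.* Suppose that $E_m\le t^2$ and $\tau_m\le t/2$, where $t\le t_0$ and $t_0$ is fixed below. Choose $x\in P$ with $\|K(x)\|_\infty\le\delta-t$ and $A_m(x)\le C_0t^2$. Then

$$L(x,v^k)-I_k\le\ell\|x-u^{k+1}\|-t\|v^k\|_{L^1}.$$

Let $B\ge1$. As long as $A_k(x)\le B^2t^2\le1$, Lemma 4.1 and the $L^1$ version of (4.1) give

$$A_{k+1}(x)+Q_k+(t-CB^2t^2)\,\tau_k\|v^k\|_{L^1}\le A_k(x)+CBt\tau_k.$$

Fix $B$ with $C_0+2CB\le B^2$, and then a small $t_0$ with $Bt_0\le1$ and $CB^2t_0\le\frac12$. Induction shows that, whenever $\sum_{k=m}^n\tau_k\le2t$,

$$A_{n+1}(x)+\sum_{k=m}^n\Big(Q_k+\tfrac t2\tau_k\|v^k\|_{L^1}\Big)\le B^2t^2.\tag{5.8}$$

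*Step 2: the start of the next interval.* The indices $n$ with $t\le\sum_{k=m}^n\tau_k\le2t$ have total step size at least $t/2$. By (5.8), one of them satisfies

$$\|v^n\|_{L^1}\le C,\qquad Q_n\le C\tau_n.$$

The functions $K^k$ have a common modulus of continuity. The dual step applies the same nonexpansive scalar map, soft thresholding, at every point of $\Omega$. Also, (2.1) gives $\sum_{k=1}^n\sigma_k\le\kappa/(2\gamma\tau_{n+1}^2)$. Hence the functions $\tau_{n+1}^2v^n$ have a common modulus of continuity, independent of $n$ and $\tau_0$.

In an equicontinuous family on $\overline\Omega$, convergence to zero in $L^1$ implies uniform convergence. Therefore, uniformly as $\tau_m\to0$,

$$\tau_{n+1}^2\|v^n\|^2\le\|v^n\|_{L^1}\,\|\tau_{n+1}^2v^n\|_\infty\to0.$$

The functions $(|K(u^{n+1})|-\delta)_+$ are equicontinuous as well. By Lemma 4.1, their $L^2$ norms are at most $C\sqrt{Q_n}$, so they tend to zero uniformly. From (2.2) and (5.7), we obtain $E_{n+1}\le\varpi(\tau_m)$ for a nondecreasing function $\varpi$ with $\varpi(0+)=0$, independent of $t$ and $\tau_0$.

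*Step 3: iteration.* If $\tau_0$ is small, then $E_1\le t_0^2$, $\tau_0\le t_0/2$ and $\varpi(\tau_0)\le t_0^2$. We can thus repeat Steps 1 and 2 indefinitely with $t=t_0$. Adding (5.8) over these intervals gives (5.5).

At the starting indices of the intervals, $E_m\to0$. For any $t\le t_0$, we may therefore restart the procedure at a sufficiently late index. This gives $\limsup_kE_k\le B^2t^2$, so $E_k\to0$. Step 1 now applies at every large $m$ and gives (5.6). ∎

**Theorem 5.3.** *Under the assumptions of Lemma 5.2, we have $\operatorname{dist}(u^k,\mathcal F)\to0$ and*

$$\lim_{N\to\infty}\frac{\sum_{k=1}^N\tau_k\operatorname{dist}(u^k,\mathcal C)}{\sum_{k=1}^N\tau_k}=0.$$

*In particular, a subsequence converges strongly to a critical point. If the set of critical values $G(\mathcal C)$ has empty interior, then $\operatorname{dist}(u^k,\mathcal C)\to0$.*

*Proof.* The first claim follows from $E_k\to0$. For $0<\mu\le1$, define $J_\mu$ as before. As $\mathcal F$ is weakly compact, minimizers $\hat u^k$ exist. Put $g_k:=\|u^k-\hat u^k\|$.

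*Step 1: compactness.* If $x\in P$ and $\|K_{\hat u}(x)\|_\infty<\delta$, then short steps from $\hat u$ toward $x$ are feasible. Hence a proximal point $\hat u$ of $u$ satisfies, with $\xi=(u-\hat u)/\mu$,

$$\langle\alpha\hat u-\xi,x-\hat u\rangle\ge0\qquad\text{for all }x\in P\text{ with }\|K_{\hat u}(x)\|_\infty<\delta.\tag{5.9}$$

Suppose that pairs $(\hat u_n,\xi_n)\in\mathcal F\times X$ satisfy (5.9), with $\xi_n\to0$ and $\hat u_n\rightharpoonup\bar u$. Every $x\in P$ with $\|K_{\bar u}(x)\|_\infty<\delta$ is admissible in (5.9) for large $n$. Thus

$$\limsup_n\|\hat u_n\|^2\le\langle\bar u,x\rangle.$$

Convex combinations with a Slater point extend this to all $x\in P$ with $\|K_{\bar u}(x)\|_\infty\le\delta$. Taking $x=\bar u$ gives strong convergence, and then $\bar u\in\mathcal C$.

It follows that $\mathcal C$ is compact. It is nonempty because it contains the minimizers of $J$. It also follows that for each $\epsilon>0$ there is $c_\epsilon>0$, independent of $\mu$, such that

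$$\operatorname{dist}(u^k,\mathcal C)>\epsilon\quad\Longrightarrow\quad g_k^2/(2\mu^2)\ge c_\epsilon.$$

*Step 2: descent.* Fix $\mu$. Since $E_k\to0$, comparing $\hat u^k$ with a nearest feasible point gives

$$\frac{g_k^2}{2\mu}\le G(u^{k+1})-G(\hat u^k)+o(1)\le\ell g_k+o(1).$$

Hence $g_k\le2\ell\mu+o(1)$ and $|J_\mu(u^k)-G(u^k)|\le C\mu+o(1)$. Lemma 2.1 with $x=\hat u^k$ and Remark 2.2 yield

$$\tau_k\frac{g_k^2}{2\mu^2}\le J_\mu(u^k)-J_\mu(u^{k+1})+\frac{b_k-b_{k+1}}\mu+\tau_k\big(1+\|v^k\|_{L^1}\big)\big(C\mu+o(1)\big).$$

Sum over $k$ and use (5.5). As $\mu$ is arbitrary, there are numbers $\zeta_m\to0$ such that, for all $n>m$,

$$c_\epsilon\sum_{\substack{m\le k<n\\\operatorname{dist}(u^k,\mathcal C)>\epsilon}}\tau_k\le G(u^m)-G(u^n)+\zeta_m\Big(1+\sum_{m\le k<n}\tau_k\Big).\tag{5.10}$$

Divide by $\sum_{m\le k<n}\tau_k$, and let first $n\to\infty$ and then $m\to\infty$. Since $P$ is bounded and $\epsilon$ is arbitrary, the averaged convergence follows.

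*Step 3: full convergence.* We use an upcrossing argument familiar from stochastic approximation [2]. Assume that the compact set $G(\mathcal C)$ has empty interior.

If $G(u^k)$ did not converge, it would cross some nontrivial closed interval disjoint from $G(\mathcal C)$ upward infinitely often, with increments tending to zero. During these crossings, $\operatorname{dist}(u^k,\mathcal C)>\epsilon$ for a fixed $\epsilon>0$. This contradicts (5.10) for large $m$. Thus $G(u^k)$ converges.

Finally, suppose that $\operatorname{dist}(u^m,\mathcal C)>2\epsilon$ for infinitely many $m$. By (5.6), the distance then stays above $\epsilon$ on index intervals of total step size between $t$ and $2t$, for a fixed small $t>0$. Now (5.10) gives $c_\epsilon t\le o(1)$, a contradiction. ∎

## 6 Conclusion

The failure of metric regularity found in [9] does not prevent convergence of the nonlinear primal-dual method. With accelerated step sizes, the unmodified iteration has a Lyapunov function for Lipschitz continuous fitting terms, and its local rate is governed by an error bound for the primal objective alone. The estimates hold in Hilbert spaces and involve no smoothing parameter.

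Several questions remain open. We have obtained multipliers only from averages of the dual iterates. For constrained problems, we need a nearly feasible starting point and a small initial primal step. For $L^\infty$ fitting, we have no rate, and convergence of the whole sequence to the critical set uses a condition on the critical values.
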